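\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,mathtools}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true, linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

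\begin{document}

\title[Poincar\'e inequalities on semisimple Lie groups]{Poincar\'e inequalities without doubling\\ on semisimple Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Semisimple Lie groups, Poincar\'e inequality, exponential growth}
\thanks{{\em Math Subject Classification} 26D10, 22E30, 53C17}

\begin{abstract}
We prove that $\SL(n,\R)$, $n\geq 3$, and all simple Lie groups of large real rank with finite centre carry a left-invariant sub-Riemannian structure for which the Haar measure satisfies the Euclidean $L^p$-Poincar\'e inequality on all balls, for every $1\leq p<\infty$. Thus this inequality does not imply doubling on unimodular Lie groups. We also compute the exponential growth rate of the Poincar\'e constant for every left-invariant Carnot--Carath\'eodory distance on every semisimple Lie group with finite centre, and we characterize the distances for which the growth is polynomial.
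\end{abstract}

\maketitle

\section{Introduction}
The purpose of this paper is to determine how the constant in the Poincar\'e inequality depends on the radius of the ball on a semisimple Lie group. Given a connected Lie group with a left Haar measure and a left-invariant Carnot--Carath\'eodory distance, let $P_p(r)$ be the best constant in
\begin{equation}\label{defP}
\|f-f_B\|_{L^p(B)}\leq P_p(r)\,\|\nabla f\|_{L^p(B)},
\end{equation}
where $p\in[1,\infty)$, $B$ is a ball of radius $r$, $f$ is smooth and $f_B$ is its mean on $B$. We say that the \emph{global} $L^p$-Poincar\'e inequality holds if, as in Euclidean space,
\begin{equation}\label{global}
P_p(r)\leq Cr\qquad\forall r>0.
\end{equation}

On groups of polynomial growth \eqref{global} is classical~\cite{Var,Jerison,HK}. In other words, of the two conditions which characterize the parabolic Harnack principle~\cite{SC}, doubling implies the Poincar\'e inequality. For the remaining groups, Bruno, Peloso and Vallarino~\cite{BPV} proved that $P_p(r)$ is at most exponential in $r$, and obtained exponential lower bounds on the $ax+b$ groups. This suggests that exponential volume growth might always force an exponential Poincar\'e constant, or at least exclude \eqref{global}. Global inequalities on spaces of exponential growth were later found for flow measures on trees~\cite{LSTV} and for their analogues on hyperbolic-type spaces~\cite{MSV}. These measures, however, single out a point at infinity and are not invariant under isometries.

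We show that \eqref{global} can hold for the Haar measure of a simple Lie group. The smallest example is $\SL(3,\R)$ with the H\"ormander system formed by a basis of $\mathfrak{so}(3)$ and $\frac13\diag(2,-1,-1)$. Its balls of large radius $r$ have volume comparable to $r\e^{2r}$, and yet $P_p(r)$ is comparable to $r$ for every $p\in[1,\infty)$. In Theorem~\ref{teo:global} we construct such sub-Riemannian structures on $\SL(n,\R)$, $n\geq3$, and on all simple groups of large real rank. If Finsler structures are allowed, a noncompact semisimple group admits \eqref{global} exactly when its real rank is at least two.

These examples come out of a description of $P_p(r)$ which is valid for all left-invariant Carnot--Carath\'eodory distances on all semisimple groups with finite centre (Theorem~\ref{teo:rate}). Each distance determines a convex body in the Weyl chamber, and the exponential growth rate of $P_p(r)$ is an explicit function of this body. There are two possibilities. Either $P_p(r)$ grows exponentially for every $p$, or it grows at most polynomially for every $p$ and \eqref{global} holds for $p>\ell-1$, where $\ell$ is the real rank. The second case occurs if and only if the face of the body where the sum of the positive roots is maximal meets every wall of the chamber. The threshold $\ell-1$ is sharp for $\ell\geq 3$. As an application, we obtain the decay rate of the first Neumann eigenvalue of large balls in every symmetric space of noncompact type.

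Our starting point is the description of invariant distances due to Abels and Margulis~\cite{AM}. The mechanism behind \eqref{global} is to trade length between two directions of a flat without losing volume. It has a discrete antecedent in the work of Benjamini, Schramm and Tim\'ar~\cite[Section 3]{BST}, who bounded from below the size of the sets which cut in half a ball in a product of two trees. The Poincar\'e profiles of Lie groups~\cite{HMT} develop that line of work; they concern the best connected subsets of a given measure, rather than the balls of a given distance. The Finsler metric in Theorem~\ref{teo:global}(b) was introduced by Verovic~\cite{Ver} in connection with minimal entropy, and the face mentioned above also governs the volume of polyhedral Finsler balls~\cite{DRW}.

\section{Setting and Preliminaries}
Throughout, $G$ is a noncompact connected semisimple Lie group with finite centre, identity $e$ and Lie algebra $\fg$. Its Haar measure $\lambda$ is bi-invariant. We fix a subspace $\fh$ which generates $\fg$ and a norm $\|\cdot\|$ on $\fh$. Such a \emph{sub-Finsler structure} is called sub-Riemannian if the norm is Euclidean, and Finsler if $\fh=\fg$. The associated left-invariant Carnot--Carath\'eodory distance $d_C$ is proper and geodesic. We write $|x|_C=d_C(x,e)$, $B(x,r)$ for open balls, $B_r=B(e,r)$, and
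\[
|\nabla f|=\max\{Xf\colon X\in\fh,\ \|X\|\leq1\}.
\]
Functions are real valued. The constants implicit in $\lesssim$ and $\approx$ may depend on $G$, on the structure and on $p$, but not on the radius or on the functions involved.

The measure $\lambda$ is locally doubling, and for every $R>0$
\begin{equation}\label{local}
P_p(r)\leq C(R)\,r\qquad\forall r\in(0,R].
\end{equation}
See \cite[Theorem 3.1]{BPV}; the proof, a translation argument followed by \cite[Theorem 9.7]{HK}, is the same for every norm on $\fh$. Integration along a geodesic from $e$ to $y$ and the right invariance of $\lambda$ give
\begin{equation}\label{pseudo}
\|f(\,\cdot\,y)-f\|_{L^p(B_{r-R})}\leq R\,\|\nabla f\|_{L^p(B_r)}\qquad\forall y\in B_R,\ r>R.
\end{equation}
The next lemma allows us to disregard a boundary layer of fixed width.

\begin{lemma}\label{lem:layer}
For every $T>0$ there is $C(T)$ such that, for $r\geq 2T+1$ and $f\in C^\infty(G)$,
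\[
\|f\|_{L^p(B_r)}\leq C(T)\big(\|f\|_{L^p(B_{r-T})}+\|\nabla f\|_{L^p(B_r)}\big).
\]
\end{lemma}

\begin{proof}
Let $\cA_tg(x)$ be the mean of $g$ on $B(x,t)$. Since balls of equal radius have equal measure, $\cA_t$ is a contraction on $L^p$. Let $x\in B_r\setminus B_{r-T}$ and $t_j=2^{-j}(T+1)$, $j\geq0$. On a geodesic from $x$ to $e$ let $x_j$ be the point at distance $t_j$ from $x$, and set $U_j=B(x_j,t_j)$ and $U=B(x_0,1)$. Then
\[
U_{j+1}\subseteq U_j\subseteq B_r\cap B(x,2t_j),\qquad U\subseteq U_0\cap B_{r-T}.
\]
Put $g=\mathbf 1_{B_r}|\nabla f|$. By local doubling and \eqref{local} with $p=1$, we have $|f_{U_{j+1}}-f_{U_j}|\leq C(T)t_j\cA_{2t_j}g(x)$ and $|f_U-f_{U_0}|\leq C(T)t_0\cA_{2t_0}g(x)$. As $f_{U_j}\to f(x)$,
\[
|f(x)|\leq C(T)\Big(\cA_{2t_0}(\mathbf 1_{B_{r-T}}|f|)(x)+\sum_{j\geq0}t_j\,\cA_{2t_j}g(x)\Big),
\]
and it remains to take $L^p$ norms.
\end{proof}

We denote Euclidean gradients by $\partial$. If $\mu$ is a log-concave probability measure on a convex subset of $\R^n$ of diameter $\delta$, then
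\begin{equation}\label{logconcave}
\Big\|u-\int u\,\dd\mu\Big\|_{L^p(\mu)}\leq C(p)\,\delta\,\|\partial u\|_{L^p(\mu)}\qquad\forall u\in C^1(\R^n).
\end{equation}
For $p=1$ see \cite[Theorem 1.2]{Bobkov}. The general case follows by applying this one to $|u-c|^{p-1}(u-c)$, where $c$ is a median of $u$.

\subsection{Polar coordinates}
We refer to \cite{Hel,Knapp} for the following facts. Let $\fg=\fk\oplus\fp$ be a Cartan decomposition with involution $\theta$, and let $K$ be the compact connected subgroup with Lie algebra $\fk$. The Killing form and $\theta$ define an inner product $\langle\cdot,\cdot\rangle$ on $\fg$, with norm $|\cdot|$. Let $\fa\subseteq\fp$ be a maximal abelian subspace, which we identify with its dual, and let $\ell=\dim\fa$ be the real rank. We denote by $\Sigma^+$ the positive restricted roots, by $\Pi$ the simple ones, by $\fg_\beta$ the root spaces, by $W$ the Weyl group and by $\fa_+$ the closed positive chamber. The \emph{walls} are the hyperplanes $\ker\alpha$, $\alpha\in\Pi$. We set $m_\beta=\dim\fg_\beta$ and $2\rho=\sum_{\beta\in\Sigma^+}m_\beta\beta$, so that
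\begin{equation}\label{rhoalpha}
\langle2\rho,\alpha\rangle=(m_\alpha+2m_{2\alpha})|\alpha|^2\qquad\forall\alpha\in\Pi.
\end{equation}
Let $(\omega_\alpha)_{\alpha\in\Pi}$ be the basis of $\fa$ dual to $\Pi$, and let $H_0=\sum_\alpha\omega_\alpha$. Every $Z\in\fp$ is $\Ad(K)$-conjugate to a unique $Z^+\in\fa_+$, and every $x\in G$ lies in $K\exp(a(x))K$ for a unique $a(x)\in\fa_+$.

Let $|Df|$ be the length of the gradient of $f$ for the left-invariant Riemannian metric $\langle\cdot,\cdot\rangle$; then $|\nabla f|\lesssim|Df|$. Suppose that $f$ is right $K$-invariant, and let $\tilde f(k,H)=f(k\exp H)$. With $\dd k$ of mass one and $\lambda$ suitably normalized,
\[
\int_Gf\,\dd\lambda=\int_K\int_{\fa_+}\tilde f(k,H)J(H)\,\dd H\,\dd k,\qquad J(H)=\prod_{\beta\in\Sigma^+}(\sinh\beta(H))^{m_\beta}.
\]
For $H\in\fa_+$ and $t\geq0$ we have
\begin{equation}\label{J}
J(H)\leq\e^{2\rho(H)}\lesssim J(H+H_0),\qquad J(H)\leq J(H+tH_0).
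\end{equation}
Write $\fk=\fm\oplus\bigoplus_{\beta\in\Sigma^+}\fk_\beta$, where $\fm$ is the centralizer of $\fa$ in $\fk$ and $\fk_\beta=(1+\theta)\fg_\beta$. If $(Z_{\beta,i})_i$ is an orthonormal basis of $\fk_\beta$, acting by left-invariant derivatives in $k$, then for $H$ in the interior of $\fa_+$
\begin{equation}\label{polar}
|Df|^2(k\exp H)=|\partial\tilde f(k,H)|^2+\sum_{\beta\in\Sigma^+}\sum_i\frac{|Z_{\beta,i}\tilde f(k,H)|^2}{\sinh^2\beta(H)}.
\end{equation}

The spaces $\fg_\alpha$, $\alpha\in\Pi$, generate $\fn=\bigoplus_{\beta\in\Sigma^+}\fg_\beta$. By the identity $[Y+\theta Y,Y'+\theta Y']=(1+\theta)([Y,Y']+[\theta Y,Y'])$ and induction on the height of the roots, $\fm$ and the spaces $\fk_\alpha$, $\alpha\in\Pi$, generate $\fk$. Since $K$ is compact and connected, there is an integer $n_0$ such that
\begin{equation}\label{generation}
K=\Big\{\exp Z_1\cdots\exp Z_{n_0}\colon Z_i\in\fm\cup\bigcup_{\alpha\in\Pi}\fk_\alpha,\ |Z_i|\leq1\Big\}.
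\end{equation}

\subsection{The shape of large balls}
Abels and Margulis~\cite{AM} proved that every proper left-invariant coarsely geodesic distance on a reductive group differs by a bounded amount from a $W$-invariant norm of the Cartan projection $a(x)$. (A finite centre is immaterial, since passing to $\Ad(G)$ changes $d_C$ by a bounded amount.) Hence there are a $W$-invariant norm $N$ on $\fa$ and $C_0>0$ such that
\begin{equation}\label{AM}
\big|\,|x|_C-N(a(x))\big|<C_0\qquad\forall x\in G.
\end{equation}
In particular $N(H)=\lim_{t\to\infty}|\exp tH|_C/t$. We define
\[
\Omega=\{H\in\fa_+\colon N(H)\leq1\},\qquad h=\max_\Omega2\rho,\qquad F=\{H\in\Omega\colon2\rho(H)=h\},
\]
and $\cB_r=K\exp(r\Omega)K$, so that $B_{r-C_0}\subseteq\cB_r\subseteq B_{r+C_0}$. By convexity, $r\Omega+s\Omega=(r+s)\Omega$. Finally, we set $\dd\nu(H)=\e^{2\rho(H)}\dd H$ and write $\|\cdot\|_{(r)}$ for the norm of $L^p(r\Omega,\nu)$.

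\section{The Poincar\'e constant on semisimple Lie groups}
In this section we compute the growth rate of $P_p(r)$ for an arbitrary sub-Finsler structure. Define
\[
h_{\alpha,p}=\max_\Omega\,(2\rho-p\alpha),\qquad\kappa_p=\frac1p\max_{\alpha\in\Pi}\,(h-h_{\alpha,p}),
\]
and, for integers $n\geq1$ and $r\geq2$,
\[
\Theta_{n,p}(r)=\begin{cases}r& p>n,\\ r(\log r)^{1-1/p}& p=n,\\ r^{n/p}& p<n.\end{cases}
\]

\begin{theorem}\label{teo:rate}
For every $p\in[1,\infty)$ and all large $r$,
\begin{equation}\label{rate}
r^{-\ell}\,\e^{\kappa_pr}\lesssim P_p(r)\lesssim r^{\ell+1}\,\e^{\kappa_pr}.
\end{equation}
Moreover, the following alternative holds.
\begin{itemize}
\item[(i)] If $F$ misses a wall, then $\kappa_p>0$ for every $p$.
\item[(ii)] If $F$ meets every wall, then $\ell\geq2$, and for every $p$ we have $\kappa_p=0$ and $P_p(r)\lesssim\Theta_{\ell-1,p}(r)$ for $r\geq2$. In particular, the global $L^p$-Poincar\'e inequality holds for all $p>\ell-1$, and for all $p\geq1$ if $\ell=2$.
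\end{itemize}
\end{theorem}

The proof reduces \eqref{defP} to one Hardy inequality in the Weyl chamber for each simple root. For $\alpha\in\Pi$, let $\Lambda_\alpha(r)$ be the best constant in
\begin{equation}\label{hardy}
\|u\|_{(r)}\leq\Lambda_\alpha(r)\big(\|\partial u\|_{(r)}+\|\e^{-\alpha}u\|_{(r)}\big),\qquad u\in C^1(\fa),
\end{equation}
and let $\Lambda(r)=\max_{\alpha\in\Pi}\Lambda_\alpha(r)$.

\begin{proposition}\label{prop:upper}
There is $b>0$ such that $P_p(r)\lesssim r+\Lambda(r-b)$ for all large $r$.
\end{proposition}

\begin{proof}
We first show that for every smooth right $K$-invariant function $g$ and every $s\geq1$ there is $c\in\R$ such that
\begin{equation}\label{model}
\|g-c\|_{L^p(\cB_s)}\lesssim(s+\Lambda(s))\,I,\qquad\text{where}\quad I=\|Dg\|_{L^p(\cB_{s+N(H_0)})}.
\end{equation}
Set $v(k,H)=g(k\exp(H+H_0))$ and $\gamma(k,H)=|Dg|(k\exp(H+H_0))$, and let $\|\cdot\|_*$ be the norm of $L^p(K\times s\Omega,\dd k\,\dd\nu)$. Then $|\partial v|\leq\gamma$, and $\|\gamma\|_*\lesssim I$ by \eqref{J}.

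Let $\alpha\in\Pi$ and $Z\in\fk_\alpha$ with $|Z|\leq1$. For fixed $k$, the function $u(H)=v(k\exp Z,H)-v(k,H)$ satisfies on $\fa_+$, by \eqref{polar},
\[
|\partial u(H)|\leq\gamma(k\exp Z,H)+\gamma(k,H),\qquad|u(H)|\leq\sinh(\alpha(H)+1)\int_0^1\gamma(k\exp tZ,H)\,\dd t.
\]
We apply \eqref{hardy} to $u$ and take the $L^p$ norm in $k$. This gives
\[
\|v(\,\cdot\,\exp Z,\,\cdot\,)-v\|_*\lesssim\Lambda(s)\,I.
\]
For $Z\in\fm$ the left-hand side vanishes. By \eqref{generation} and the invariance of $\dd k$, the same estimate holds with $\exp Z$ replaced by any element of $K$. Averaging over this element we get $\|v-\bar v\|_*\lesssim\Lambda(s)I$, where $\bar v(H)=\int_Kv(k,H)\,\dd k$. By \eqref{logconcave}, $\|\bar v-c\|_*\lesssim sI$ for some $c$. Finally, by \eqref{J} and the inequality
\[
|g(k\exp H)-v(k,H)|\leq|H_0|\int_0^1|Dg|(k\exp(H+tH_0))\,\dd t,
\]
we have $\|g-c\|_{L^p(\cB_s)}\leq\|v-c\|_*+|H_0|I$. This proves \eqref{model}.

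Let now $f\in C^\infty(G)$. Fix $R>0$ and a nonnegative left $K$-invariant $\eta\in C_c^\infty(B_R)$ with integral one. The function $g(x)=\int f(xy)\eta(y)\,\dd\lambda(y)$ is right $K$-invariant. For $X\in\fg$ the function $\eta_X(y)=\frac{\dd}{\dd t}\big|_{t=0}\eta(\exp(-tX)y)$ has integral zero, so that
\[
Xg(x)=\int_G\big(f(xy)-f(x)\big)\eta_X(y)\,\dd\lambda(y).
\]
Thus \eqref{pseudo} yields
\[
\|g-f\|_{L^p(B_{r-R})}+\|Dg\|_{L^p(B_{r-R})}\lesssim\|\nabla f\|_{L^p(B_r)}.
\]
Take $b=R+C_0+N(H_0)$ and $s=r-b$. Then $B_{s-C_0}\subseteq\cB_s\subseteq\cB_{s+N(H_0)}\subseteq B_{r-R}$, and \eqref{model} gives
\[
\|f-c\|_{L^p(B_{r-b-C_0})}\lesssim(r+\Lambda(r-b))\,\|\nabla f\|_{L^p(B_r)}.
\]
By Lemma~\ref{lem:layer}, the ball on the left can be replaced by $B_r$. Since $\|f-f_{B_r}\|_{L^p(B_r)}\leq2\|f-c\|_{L^p(B_r)}$, the proposition follows.
\end{proof}

\begin{proposition}\label{prop:lower}
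There is $b>0$ such that, for all $\alpha\in\Pi$, all smooth nondecreasing $\varphi\colon[0,\infty)\to[0,\infty)$ and all $r>b$,
\[
\|\varphi(\alpha)\|_{(r-b)}\lesssim P_p(r)\,\|\varphi'(\alpha)+\e^{-\alpha}\varphi(\alpha)\|_{(r+b)}.
\]
\end{proposition}

\begin{proof}
Let $\psi(k)=\langle\Ad(k)\omega_\alpha,\omega_\alpha\rangle$. This function on $K$ is not identically zero, and it has mean zero because $K$ fixes no nonzero vector of $\fp$. Let $\chi$ be a smooth nondecreasing function which vanishes on $[0,1/2]$ and equals $1$ on $[1,\infty)$, and define
\[
f(k\exp(H)k')=(\chi\varphi)(\alpha(H))\,\psi(k),\qquad k,k'\in K,\ H\in\fa_+.
\]
If $\alpha(H)>0$, the centralizer of $H$ in $K$ fixes $\omega_\alpha$. Hence $f$ is well defined and continuous, and it is smooth on the regular set, where $H$ lies on no wall.

If $\beta(\omega_\alpha)=0$, then $\fk_\beta$ commutes with $\omega_\alpha$ and $Z_{\beta,i}\psi=0$. All other positive roots satisfy $\beta\geq\alpha$ on $\fa_+$. By \eqref{polar}, on the regular set
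\begin{equation}\label{testgrad}
|Df|(k\exp H)\lesssim\varphi'(\alpha(H))+\e^{-\alpha(H)}\varphi(\alpha(H)).
\end{equation}
The complement of the regular set is a finite union of submanifolds of codimension at least two, so $f$ is locally Lipschitz. By regularization, \eqref{defP} applies to $f$. Since $f$ has mean zero on $\cB_{r-C_0}\subseteq B_r$,
\[
\|f\|_{L^p(\cB_{r-C_0})}\leq2\|f-f_{B_r}\|_{L^p(B_r)}\lesssim P_p(r)\,\|Df\|_{L^p(\cB_{r+C_0})}.
\]
Take $b=C_0+N(H_0)$. On the right we use \eqref{testgrad} and \eqref{J}. On the left we integrate only over $H\in H_0+(r-b)\Omega$, and use \eqref{J} and the monotonicity of $\varphi$.
\end{proof}

We also need an elementary inequality on convex sets.

\begin{lemma}\label{lem:convex}
Let $r\geq2$, and let $S\subseteq\R^n$ be a compact convex set with nonempty interior, which contains $0$ and has diameter at most $Ar$. Then, for $u\in C^1(\R^n)$,
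\[
\|u\|_{L^p(S)}\leq C(A,n,p)\,\Theta_{n,p}(r)\big(\|\partial u\|_{L^p(S)}+\|u\|_{L^p(r^{-1}S)}\big).
\]
\end{lemma}

\begin{proof}
Normalize the Lebesgue measure so that $S$ has measure one. For $y\in S$ let $q(y)=\min\{t\geq1/r\colon y\in tS\}$. Then $|y|\leq Arq(y)$, and $\{q\leq t\}$ has measure $t^n$ for $t\in[1/r,1]$. We integrate over $S$ the inequality $|u(x)|\leq|u(x/r)|+\int_{1/r}^1|x||\partial u(tx)|\,\dd t$, and obtain
\begin{align*}
\int_S|u|&\leq r^n\int_{r^{-1}S}|u|+\int_S|\partial u(y)|\,|y|\int_{q(y)}^1t^{-n-1}\,\dd t\,\dd y\\
&\leq r^{n/p}\|u\|_{L^p(r^{-1}S)}+Ar\,\|q^{1-n}\|_{L^{p'}(S)}\|\partial u\|_{L^p(S)}.
\end{align*}
Now $\|q^{1-n}\|_\infty=r^{n-1}$, while for $p>1$
\[
\int_Sq^{(1-n)p'}=r^{(n-1)p'-n}+n\int_{1/r}^1t^{(1-n)p'+n-1}\,\dd t.
\]
In all cases $r$, $r^{n/p}$ and $r\|q^{1-n}\|_{L^{p'}(S)}$ are bounded by a multiple of $\Theta_{n,p}(r)$. We conclude by \eqref{logconcave}.
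\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:rate}]
Fix $\alpha\in\Pi$. If $v\in F$ and $r\geq1$, then $(r-1)v+\Omega\subseteq r\Omega$, whence $\nu(r\Omega)\gtrsim\e^{hr}$. On the other hand, $\int_{r\Omega}\e^{-p\alpha}\dd\nu\lesssim r^\ell\e^{h_{\alpha,p}r}$. Proposition~\ref{prop:lower} with $\varphi=1$ now gives the lower bound in \eqref{rate}.

For the upper bound, choose $v\in\Omega$ with $(2\rho-p\alpha)(v)=h_{\alpha,p}$. For $t\in(0,1]$ the map $\pi_t(H)=tH+(1-t)rv$ sends $r\Omega$ into itself and has Jacobian $t^\ell$, and $2\rho(H)-2\rho(\pi_tH)\leq r(h-2\rho(v))$ on $r\Omega$. Hence, for every continuous $g$ and $t\in[1/r,1]$,
\[
\|g\circ\pi_t\|_{(r)}\leq r^{\ell/p}\,\e^{r(h-2\rho(v))/p}\,\|g\|_{(r)}.
\]
Since $\alpha\circ\pi_{1/r}\leq r\alpha(v)+C$ on $r\Omega$, every $u\in C^1(\fa)$ satisfies there
\[
|u|\lesssim\e^{r\alpha(v)}\,(\e^{-\alpha}|u|)\circ\pi_{1/r}+r\int_{1/r}^1|\partial u|\circ\pi_t\,\dd t.
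\]
Therefore $\Lambda_\alpha(r)\lesssim r^{1+\ell/p}\e^{r(h-h_{\alpha,p})/p}$, and Proposition~\ref{prop:upper} completes the proof of \eqref{rate}.

As $\alpha\geq0$ on $\Omega$, we have $h_{\alpha,p}\leq h$, with equality if and only if $F$ meets $\ker\alpha$. This proves (i), and shows that $\kappa_p=0$ in case (ii). In that case $\ell\geq2$, since $0\notin F$. Choose $v\in F\cap\ker\alpha$. For $0<\tau<hr$, the slice
\[
S_\tau=\{H\in r\Omega\colon2\rho(H)=\tau\}
\]
is a convex set of dimension $\ell-1$ and diameter $\lesssim r$, and it contains $\tau v/h$. We apply Lemma~\ref{lem:convex} to $S_\tau$, with this point as origin. Since $\alpha(v)=0$, the root $\alpha$ is bounded on the contracted slice uniformly in $\tau$ and $r$. Thus
\[
\int_{S_\tau}|u|^p\lesssim\Theta_{\ell-1,p}(r)^p\int_{S_\tau}\big(|\partial u|^p+\e^{-p\alpha}|u|^p\big).
\]
Multiplying by $\e^\tau$ and integrating in $\tau$, we get $\Lambda_\alpha(r)\lesssim\Theta_{\ell-1,p}(r)$. Statement (ii) follows from Proposition~\ref{prop:upper} and \eqref{local}.
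\end{proof}

\begin{corollary}
On the Riemannian symmetric space $G/K$, the $L^p$-Poincar\'e constant of the geodesic balls of radius $r$ is $\e^{\kappa_pr+O(\log r)}$ as $r\to\infty$, where
\[
\kappa_p=\frac1p\max_{\alpha\in\Pi}\Big(|2\rho|-\big|2\rho-\min(p,m_\alpha+2m_{2\alpha})\,\alpha\big|\Big)>0.
\]
In particular, their first nonzero Neumann eigenvalue is $\e^{-2\kappa_2r+O(\log r)}$.
\end{corollary}

\begin{proof}
Take $\fh=\fg$ with the norm $|\cdot|$. Then $N=|\cdot|$, and $\cB_r/K$ is a closed geodesic ball. The upper bound follows from \eqref{model}, the above estimate of $\Lambda$, and Lemma~\ref{lem:layer}, whose proof applies equally to $G/K$. The lower bound holds because the test function of Proposition~\ref{prop:lower} is right $K$-invariant. To compute $\kappa_p$, let $\xi=2\rho-\min(p,m_\alpha+2m_{2\alpha})\alpha$. By \eqref{rhoalpha}, $\xi\in\fa_+$, and $\alpha(\xi)=0$ unless $\xi=2\rho-p\alpha$. Hence $2\rho-p\alpha\leq\xi\leq|\xi|$ on $\Omega$, with equality at $\xi/|\xi|$, or at $0$ if $\xi=0$. So $h_{\alpha,p}=|\xi|<|2\rho|=h$.
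\end{proof}

On the real hyperbolic space of dimension $n$ and curvature $-1$ this reads $p\kappa_p=\min(p,n-1)$. The lower bound obtained in \cite[\S3.1]{BPV} for this rate is $\min(p,n-1-p)$, for $p<n-1$.

\section{Global Poincar\'e inequality}
We now show that the second case of Theorem~\ref{teo:rate} does occur, and that one can reach all exponents $p\geq1$.

\begin{theorem}\label{teo:global}
\leavevmode
\begin{itemize}
\item[(a)] Let $\fg$ be simple. Suppose either that its restricted root system is of type $A_\ell$ with $\ell\geq2$, $D_\ell$ with $\ell\geq5$ odd, or $E_6$, or else that $\ell\geq100$. Then $G$ carries a left-invariant sub-Riemannian structure for which the global $L^p$-Poincar\'e inequality holds for every $p\in[1,\infty)$.
\item[(b)] If $\ell\geq2$, then $G$ carries a left-invariant Finsler structure with the same property. If $\ell=1$, then $P_p(r)$ grows exponentially for every sub-Finsler structure and every $p$.
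\end{itemize}
For the structures constructed in {\rm(a)} and {\rm(b)}, $P_p(r)\approx r$ for large $r$.
\end{theorem}

All these groups are unimodular, nonamenable and of exponential growth. The bound $100$ has not been optimized. We do not know whether (a) holds for all simple groups of rank at least two, for instance for $\mathrm{Sp}(4,\R)$.

The structures we use have the following form. Let $V$ be a subspace of $\fp$, with a norm $\|\cdot\|_V$ whose closed unit ball is $E$, and set
\begin{equation}\label{adapted}
\fh=\fk\oplus V,\qquad\|Y+Z\|^2=|Y|^2+\|Z\|_V^2\quad(Y\in\fk,\ Z\in V).
\end{equation}
We assume that $\fh$ generates $\fg$. This is automatic if $\fg$ is simple and $V\neq0$, because $\fk$ then acts irreducibly on $\fp$. Let $E^+=\{Z^+\colon Z\in E\}$. We shall be interested in the condition
\begin{equation}\label{sharp}
\dist(H,F)\leq C\,(h-2\rho(H)).
\end{equation}

\begin{lemma}\label{lem:adapted}
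For the structure \eqref{adapted}, the closed unit ball of $N$ is the convex hull of $WE^+$. Moreover $h=\max_{E^+}2\rho$, and $F$ is the convex hull of $\{H\in E^+\colon2\rho(H)=h\}$. If \eqref{sharp} holds on $E^+$, then it holds on $\Omega$, with a possibly larger constant.
\end{lemma}

\begin{proof}
Let $Q$ be the convex hull of $WE^+$. If $Z\in E$ and $t>0$, then $|\exp tZ|_C\leq t$, so that $N(Z^+)\leq1$ by \eqref{AM}. Hence $N\leq1$ on $Q$.

Conversely, let $\xi$ be a linear form on $\fa$, and use the Iwasawa decomposition to define $\phi(x)=\xi(H)$ for $x\in\exp(\fn)\exp(H)k$, $k\in K$. If $Y\in\fk$ and $Z\in E$, then $(Y+Z)\phi(x)$ is the value of $\xi$ at the orthogonal projection of $\Ad(k)Z$ on $\fa$. By Kostant's convexity theorem~\cite{Kostant}, this projection lies in the convex hull of $WZ^+$. Thus $|\nabla\phi|\leq\max_Q\xi$, and $\xi(tH)\leq|\exp tH|_C\max_Q\xi$. Letting $t\to\infty$ we get $\xi(H)\leq N(H)\max_Q\xi$. Since $\xi$ is arbitrary, $\{N\leq1\}\subseteq Q$.

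If $H\in\fa_+$ and $w\in W$, then $H-wH$ is a nonnegative combination of simple roots, so that $|H-wH|\lesssim2\rho(H)-2\rho(wH)$ by \eqref{rhoalpha}. This gives the statements on $h$ and $F$, and extends \eqref{sharp} from $E^+$ to $WE^+$. The inequality then passes to $Q$, because its left-hand side is convex and its right-hand side is affine.
\end{proof}

\begin{proposition}\label{prop:simplex}
Suppose that $F$ is the convex hull of points $v_0,\dots,v_n$, $n\geq1$, that no simple root is nonzero at two of these points, and that \eqref{sharp} holds on $\Omega$. Then $\lambda(B_r)\approx r^n\e^{hr}$ and $P_p(r)\approx r$ for every $p\in[1,\infty)$ and all large $r$.
\end{proposition}

\begin{proof}
The $v_j$ are nonzero and have disjoint supports in the basis $(\omega_\alpha)$, so they are linearly independent. Let $r\geq2$. By \eqref{sharp}, for every integer $j\geq1$ the set $\{H\in r\Omega\colon hr-2\rho(H)\leq j\}$ lies within distance $Cj$ of $rF$, and so has Lebesgue measure $\lesssim j^\ell r^n$. Summing over $j$ we get $\nu(r\Omega)\lesssim r^n\e^{hr}$.

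Let $L=(r-1)/n$, and let $\sigma$ be the image of the normalized Lebesgue measure of $[0,L]^n\times\Omega$ under the map
\[
\Psi(x,z)=(r-1)v_0+\sum_{j=1}^nx_j(v_j-v_0)+z.
\]
The probability measure $\sigma$ has Lebesgue density $\lesssim r^{-n}$. It is supported in $(r-1)F+\Omega\subseteq r\Omega$, where $2\rho\geq h(r-1)$. Hence $\sigma\lesssim r^{-n}\e^{-hr}\,\nu|_{r\Omega}$. It follows that $\nu(r\Omega)\approx r^n\e^{hr}$, which by \eqref{J} gives the estimate of $\lambda(B_r)$. It also follows that $\sigma\lesssim\mu$, where $\mu$ is the normalized restriction of $\nu$ to $r\Omega$.

Fix $\alpha\in\Pi$, and number the vertices so that $\alpha(v_j)=0$ for $j\neq1$. Then $\alpha(\Psi(x,z))=x_1\alpha(v_1)+\alpha(z)$, which is bounded when $x_1\leq1$. For $L\geq1$ and $g\in C^1([0,L])$ we have
\[
\int_0^L|g|^p\lesssim L^p\int_0^L|g'|^p+L\int_0^1|g|^p.
\]
We apply this to $u\circ\Psi$ in the variable $x_1$ and integrate in the other variables. Since $\sigma\lesssim\mu$,
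\[
\|u\|_{L^p(\sigma)}\lesssim r\big(\|\partial u\|_{L^p(\mu)}+\|\e^{-\alpha}u\|_{L^p(\mu)}\big).
\]
If $c=\int u\,\dd\mu$, then by \eqref{logconcave}
\[
\|u\|_{L^p(\mu)}\leq\|u-c\|_{L^p(\mu)}+\|u-c\|_{L^p(\sigma)}+\|u\|_{L^p(\sigma)}\lesssim r\|\partial u\|_{L^p(\mu)}+\|u\|_{L^p(\sigma)}.
\]
Thus $\Lambda_\alpha(r)\lesssim r$, and $P_p(r)\lesssim r$ by Proposition~\ref{prop:upper}.

For the converse, choose $\alpha$ with $\alpha(v_1)>0$. Then $\|\alpha\|_{L^p(\mu)}\gtrsim\|\alpha\|_{L^p(\sigma)}\gtrsim r$. Since $\nu((r-b)\Omega)\approx\nu((r+b)\Omega)$, Proposition~\ref{prop:lower} with $\varphi(s)=s$ gives $P_p(r)\gtrsim r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:global}]
The statement for $\ell=1$ is contained in Theorem~\ref{teo:rate}. For the others, by \eqref{local} it suffices to find $V$ and $E$ such that Proposition~\ref{prop:simplex} applies. We check its hypotheses by means of Lemma~\ref{lem:adapted}.

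For (b), take $V=\fp$ and $\|Z\|_V=2\rho(Z^+)$. This is a norm, being half the trace norm of $\ad Z$. Then $E^+=\{H\in\fa_+\colon2\rho(H)\leq1\}$, the face $F$ is the simplex with the $\ell$ vertices $\omega_\alpha/2\rho(\omega_\alpha)$, and \eqref{sharp} is clear.

For the three types listed in (a), let $w_0$ be the longest element of $W$. The involution $-w_0$ fixes $\rho$ and sends some simple root $\alpha$ to a simple root $\alpha'\neq\alpha$. Take $V=\R\omega_\alpha$ and $E=[-\omega_\alpha,\omega_\alpha]$. Then $(-\omega_\alpha)^+=\omega_{\alpha'}$, so that $E^+=[0,\omega_\alpha]\cup[0,\omega_{\alpha'}]$. Since $\rho(\omega_\alpha)=\rho(\omega_{\alpha'})$, we have $F=[\omega_\alpha,\omega_{\alpha'}]$, and \eqref{sharp} is again clear.

It remains to treat the types $B_\ell$, $C_\ell$, $BC_\ell$ and $D_\ell$ with $\ell\geq100$. In the usual coordinates of $\fa$, the roots $\pm x_i\pm x_j$ have a common multiplicity $m$, the other roots are multiples of the $x_i$, and
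\begin{equation}\label{rhoclassical}
2\rho=\sum_{i=1}^\ell\big(2m(\ell-i)+m'\big)x_i\qquad\text{for some }m'\geq0.
\end{equation}
The simple roots are $\alpha_i=x_i-x_{i+1}$ for $i<\ell$, and a root $\alpha_\ell$ which involves only $x_{\ell-1}$ and $x_\ell$.

For $i\leq9$ choose $Y_i\in\fg_{\alpha_i}$ such that $[Y_i,-\theta Y_i]$ is the coroot of $\alpha_i$. The elements $Y_i$ and $-\theta Y_i$ satisfy the Serre relations of type $A_9$. Hence there is an embedding $\iota\colon\mathfrak{gl}(10,\R)\to\fg$ which maps $\diag(x_1,\dots,x_{10})$ to $(x_1,\dots,x_{10},0,\dots,0)\in\fa$, symmetric matrices into $\fp$, and skew matrices into $\fk$. Recall that $W$ contains all permutations and all even changes of sign. Therefore, if $A$ is symmetric, $\iota(A)^+$ consists of the absolute values of the eigenvalues of $A$ in nonincreasing order, followed by zeros.

For $(s,t)\in\R^2$ let
\[
M_{i,j}=\begin{pmatrix}is&jt\\ jt&-is\end{pmatrix},\qquad A(s,t)=(M_{5,3}\boxplus M_{1,5})\oplus(M_{3,3}\boxplus M_{3,1})\oplus M_{4,4},
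\]
where $i,j$ are integers and $M\boxplus M'=M\otimes I+I\otimes M'$. The symmetric $10\times10$ matrix $A(s,t)$ depends linearly and injectively on $(s,t)$. We let $E$ be the ellipse $\{\iota(A(s,t))\colon s^2+t^2\leq1\}$, and $V$ its span.

Let $Z=\iota(A(s,t))$ with $s^2+t^2=1$, and put $\tau=t^2$, $\delta=\min(\tau,1-\tau)$ and
\[
R_1=\sqrt{25-16\tau},\qquad R_2=\sqrt{1+24\tau},\qquad R_3=\sqrt{9-8\tau}.
\]
The eigenvalues of $M_{i,j}$ are $\pm(i^2s^2+j^2t^2)^{1/2}$. Hence the absolute values of the eigenvalues of $A(s,t)$ are the five numbers
\begin{equation}\label{five}
R_1+R_2,\qquad|R_1-R_2|,\qquad3+R_3,\qquad3-R_3,\qquad4,
\end{equation}
each taken twice. For $\tau=0$ and $\tau=1$, the vector $Z^+$ is respectively
\[
v_0=(6,6,6,6,4,4,4,4,0,0,0,\dots,0),\qquad v_1=(8,8,4,4,4,4,2,2,2,2,0,\dots,0).
\]
The simple roots which do not vanish at $v_0$ are $\alpha_4,\alpha_8$, and those which do not vanish at $v_1$ are $\alpha_2,\alpha_6,\alpha_{10}$. These two sets are disjoint.

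Let $y_1\geq\dots\geq y_5$ be the numbers \eqref{five}, and let $S_1=\sum_jy_j$ and $S_2=\sum_j(5-j)y_j$. By \eqref{rhoclassical},
\[
2\rho(Z^+)=c_\ell S_1+8mS_2,\qquad c_\ell=2m(2\ell-19)+2m'\geq362m.
\]
Both for $\tau=0$ and for $\tau=1$ we have $S_1=20$ and $S_2=54$. In general,
\[
S_1=10+2\max(R_1,R_2)\leq10+2\sqrt{25-16\delta}\leq20-3\delta.
\]
As functions of $\tau\in[0,1]$, the first two numbers in \eqref{five} are $15$-Lipschitz and the others are $4$-Lipschitz. The sum $S_2$ is the maximum of the combinations of these numbers with coefficients $4,3,2,1,0$ in any order, so its Lipschitz constant is at most $(4+3)\cdot15+(2+1)\cdot4=117$. Therefore $S_2\leq54+117\delta$, and
\[
2\rho(Z^+)\leq2\rho(v_0)-(3c_\ell-936m)\delta\leq2\rho(v_0)-150m\delta.
\]
It follows that $h=2\rho(v_0)=2\rho(v_1)$ and $F=[v_0,v_1]$. Since $\dist(Z^+,\{v_0,v_1\})\lesssim\delta$, inequality \eqref{sharp} holds at $Z^+$ with a uniform constant. It also holds at $0$, and hence on $E^+$ by convexity. The proof is complete.
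\end{proof}

\subsection{Sharpness of the range of exponents}
On a group of polynomial growth, \eqref{global} holds for all $p$ at once. We conclude by showing that on a simple group its validity may depend on $p$, and that the threshold in Theorem~\ref{teo:rate}(ii) cannot be lowered.

\begin{proposition}
Let $\fg$ be simple, with restricted root system of type $A_\ell$, $D_\ell$ or $E_\ell$ and $\ell\geq3$. Fix a root $\beta$, and consider the sub-Riemannian structure given by $\fh=\fk\oplus\ker\beta$ with the norm $|\cdot|$. Then the global $L^p$-Poincar\'e inequality holds if and only if $p>\ell-1$.
\end{proposition}

\begin{proof}
All roots are $W$-conjugate, so they have the same length and the same multiplicity $m$, and $E^+$ is the set of all $H\in\fa_+$ with $|H|\leq1$ which lie on some wall. By \eqref{rhoalpha}, the projection of $2\rho$ on the wall $\ker\alpha$ is $2\rho-m\alpha$. Its norm does not depend on $\alpha\in\Pi$, and all simple roots other than $\alpha$ are positive on it. By Lemma~\ref{lem:adapted}, $h=|2\rho-m\alpha|$, and $F$ is the simplex of dimension $\ell-1$ with vertices $(2\rho-m\alpha)/h$, $\alpha\in\Pi$. It meets each wall at exactly one vertex. Theorem~\ref{teo:rate} thus gives \eqref{global} for $p>\ell-1$.

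Assume now that \eqref{global} holds for some $p\leq\ell-1$. As $s\uparrow h$, the convex sets $\Omega\cap\{2\rho=s\}$ converge to $F$ in the Hausdorff distance. By integration over these slices and dominated convergence, there is $c>0$ such that, for every continuous $g$ and every $t\in\R$,
\[
\lim_{r\to\infty}r^{1-\ell}\e^{-hr}\int_{(r+t)\Omega}g(H/r)\,\dd\nu(H)=c\,\e^{ht}\int_Fg.
\]
Fix $\alpha\in\Pi$, and let $\phi$ be smooth, bounded, nondecreasing and zero near $0$. We apply Proposition~\ref{prop:lower} with $\varphi(s)=\phi(s/r)$ and let $r\to\infty$. Since $r\e^{-s}\phi(s/r)\to0$ uniformly in $s$, we get
\[
\int_F\phi(\alpha)^p\lesssim\int_F\phi'(\alpha)^p.
\]
By approximation, this holds for the function $\phi$ which equals $0$ on $[0,\epsilon^2]$, $\log(s/\epsilon^2)/\log(1/\epsilon)$ on $[\epsilon^2,\epsilon]$, and $1$ on $[\epsilon,\infty)$. As $\epsilon\to0$, the left-hand side tends to the measure of $F$. Since $\alpha$ vanishes on $F$ only at a vertex, the right-hand side is at most a multiple of
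\[
(\log(1/\epsilon))^{-p}\int_{\epsilon^2}^\epsilon s^{\ell-2-p}\,\dd s.
\]
This tends to $0$ both when $p<\ell-1$ and when $p=\ell-1\geq2$, a contradiction.
\end{proof}

\end{document}
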